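\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\sF{\mathcal{F}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Question}[equation]{Question}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[The Pierce--Birkhoff threshold]{The sharp degree threshold in the Pierce--Birkhoff problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(d,r)$ for which every piecewise polynomial function of degree at most $d$ and class $C^r$, in any number of variables, is a maximum of minima of finitely many polynomials. This holds if and only if $d\le 2r+1$. In degree $2r+2$ there are counterexamples in $O(r)$ variables. They come from systems of quadratic inequalities in $n$ variables whose connected components can only be separated by polynomials of degree at least a constant multiple of $n$. The same systems give a linear lower bound on the degree of the denominators needed to represent piecewise quadratic functions.
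\end{abstract}

\maketitle

\section*{Introduction}

Representing piecewise polynomial functions by lattice operations is an old problem in real algebraic geometry. A function on $\R^n$ is called \emph{sup-inf definable} if it can be written as
\[
h=\max_i\,\min_j\, p_{ij}
\]
with finitely many real polynomials $p_{ij}$. Such a function is continuous, and it is polynomial on each piece of a finite semialgebraic partition. The converse statement is the \emph{Pierce--Birkhoff conjecture}, which goes back to \cite{BP} and was formulated by Henriksen and Isbell \cite{HI}. Mah\'e proved it for $n\le 2$ \cite{Ma84}, and for $n=3$ up to a polynomial factor with finitely many zeros \cite{Ma07}. Madden \cite{Mad} reduced it to a condition on pairs of points of the real spectrum. Lucas, Madden, Schaub and Spivakovsky \cite{LMSS} related that condition to the connectedness of certain sets defined by inequalities.

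Two recent results apply to large $n$. Lai and Lim \cite{LL} proved the conjecture, in all degrees and dimensions, for partitions by hyperplanes. Lai, Lim and Ren \cite{LLR} then disproved it for general semialgebraic partitions, by means of a piecewise quadratic function. Among continuous functions, the conjecture therefore holds in degree one and fails from degree two on.

Spaces of piecewise polynomials are indexed by two numbers, the degree $d$ and the order of smoothness $r$, and these results give the threshold only for $r=0$. Smoothness is a real constraint here. It forces neighbouring pieces to differ by a high power of the equation of their common wall. For instance, a piecewise quadratic counterexample can never be of class $C^1$ (Cor.~\ref{cor:low}).

\bigskip
In this paper, we find the threshold for every $r$. \emph{The Pierce--Birkhoff conjecture holds in all dimensions for functions of degree at most $d$ and class $C^r$ if and only if}
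\[
d\le 2r+1.
\]
The positive half reduces quickly to the theorem of Lai and Lim. Most of the work goes into the negative half. Given $r\ge0$, we construct a function $h$ such that:
\begin{itemize}
\item $h$ is of class $C^r$, and its pieces are forms of degree $2r+2$.
\item $h$ depends on at most $24000(r+1)$ variables.
\item $h$ is not sup-inf definable. Near the origin, it is not even a maximum of minima of finitely many functions of class $C^{2r+2}$.
\item If $r\ge 1$, then $h$ can be taken to be convex.
\end{itemize}
These assertions are proved in Theorem~\ref{thm:main} and Corollary~\ref{cor:convex}. By the second one, the conjecture fails on $\R^n$ for functions whose order of smoothness grows linearly with $n$. We have not tried to optimize the constants, and our method says nothing about small fixed dimensions such as $n=3$.

The examples rest on a statement about quadrics (Theorem~\ref{thm:sep}). For every $k$, there is a system of strict quadratic inequalities in $O(k)$ variables whose solution set has two disjoint open and closed subsets that no finite family of polynomials of degree at most $k$ can tell apart. We start from a disconnected region in $\R^4$, whose main defining inequality compares two products of real linear forms. We break this inequality into a long cycle of quadratic ones, so that the partial products become new variables. We then rescale these variables along the edges of an expander graph. After this, a polynomial of low degree can only involve a small number of the linear forms at a time.

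To pass from quadrics to functions of the least possible degree, we use the cone splines of Dahmen \cite{Da}, which are recalled in \S\ref{sec:cone}. The final contradiction is an elementary instance of Madden's two-point criterion. In \S\ref{sec:den} we apply the construction to representations with a denominator, like the one in \cite{Ma07}, and show that the degree of the denominator must grow at least linearly with $n$, already for piecewise quadratic functions.

\section{Degree and smoothness}

\begin{Def}
A function $h\colon\R^n\to\R$ is \emph{piecewise polynomial of degree at most $d$} if $\R^n$ is a finite union of closed semialgebraic sets, on each of which $h$ agrees with a polynomial of degree at most $d$. Such a function is continuous. We write $S^r_d(\R^n)$ for the space of those functions that are moreover of class $C^r$.
\end{Def}

The partition is not fixed in this definition. If $d$ is small compared with $r$, however, it can always be chosen to be polyhedral. By a \emph{chamber} of a finite set of affine hyperplanes we mean a connected component of the complement of their union.

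\begin{Lemma}\label{lem:flat}
Let $h\in S^r_d(\R^n)$ with $d\le 2r+1$. Then there is a finite set of affine hyperplanes such that $h$ is polynomial on each of its chambers.
\end{Lemma}

\begin{proof}
We use the standard divisibility argument for splines, see \cite{Wa}. Let $p_1,\dots,p_m$ be the distinct polynomial pieces of $h$, and let $F$ be the square-free part of $\prod_{i<j}(p_i-p_j)$. On the set $\{F\ne0\}$, the relatively closed sets $\{h=p_i\}$ are pairwise disjoint. Hence $h$ is polynomial on each connected component of this set. Take the hyperplanes defined by the factors of $F$ of degree one, and let $P$ be a chamber. Since $F$ is square-free, the set $Z=\{F=0,\ \nabla F=0\}$ has dimension at most $n-2$. Thus $P\setminus Z$ is connected and dense in $P$, and it suffices to show that $h$ is polynomial near each point $x\in P\setminus Z$ with $F(x)=0$.

Exactly one irreducible factor $f$ of $F$ vanishes at $x$, and it satisfies $\deg f\ge2$ and $\nabla f(x)\ne0$. Near $x$, the zero set of $F$ is a smooth hypersurface $H$, and $h$ is given by polynomials $p_i$ and $p_j$ on its two sides. Suppose that $i\ne j$, and write $p_i-p_j=f^eg$ with $g$ not divisible by $f$. As $\dim H=n-1$, there is a point of $H$ at which $g\neq0$. There $p_i-p_j$ vanishes to order exactly $e$. Since $h$ is of class $C^r$, we get $e\ge r+1$. Then $\deg(p_i-p_j)\ge 2r+2>d$, a contradiction.
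\end{proof}

The polyhedral case is known. For completeness we include a short argument along the lines of \cite{Mad}.

\begin{Thm}[Lai--Lim \cite{LL}]\label{thm:LL}
A continuous function $h$ on $\R^n$ that is polynomial on each chamber of a finite set of affine hyperplanes is sup-inf definable.
\end{Thm}

\begin{proof}
Let $P,P'$ be chambers, on which $h$ equals $p$ and $p'$ respectively. Let $\ell_1,\dots,\ell_s$ be equations of the hyperplanes that separate them, chosen positive on $P$ and negative on $P'$. A general segment from $P'$ to $P$ crosses only these hyperplanes, one at a time. By continuity, $p-p'=\sum_i c_i\ell_i$ with polynomials $c_i$. Put
\[
g_{P,P'}=p'+\sum_i(1+c_i^2)\,\ell_i .
\]
Then $g_{P,P'}\ge h$ on $P$ and $g_{P,P'}\le h$ on $P'$. Therefore $h=\max_P\min_{P'}g_{P,P'}$ holds on every chamber, and hence everywhere.
\end{proof}

\begin{Cor}\label{cor:low}
If $d\le 2r+1$, then every function in $S^r_d(\R^n)$ is sup-inf definable, for every $n$.\qed
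\end{Cor}

\begin{Remark}
In degree $2r+2$, the proof of Lemma~\ref{lem:flat} shows that every curved wall is a quadric $\{Q=0\}$, and that the jump across it is a \emph{constant} multiple of $Q^{r+1}$. A counterexample of this degree must therefore be built from hyperplanes and quadrics, and it cannot be made smooth by multiplying together the equations of several quadric walls.
\end{Remark}

\subsection{Cone splines}\label{sec:cone}
The second difficulty is resolved by the next lemma. Its point is that the degree does not depend on $N$. The function $T$ is a multivariate truncated power, or cone spline, in the sense of Dahmen \cite{Da}, and the proof is the usual one.

\begin{Lemma}\label{lem:cone}
For all $N\ge1$ and $r\ge0$, there is a function $T\in S^r_{r+1}(\R^N)$, whose pieces are forms of degree $r+1$ on polyhedral cones, that is positive on $\R_{>0}^N$ and zero elsewhere.
\end{Lemma}

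\begin{proof}
Let $X$ consist of the $N$ unit vectors and $r+1$ further vectors $\xi_1,\dots,\xi_{r+1}\in\R^N_{>0}$, chosen so that any $N$ elements of $X$ are linearly independent. For $Y\subseteq X$ with $|Y|\ge N$, let $T_Y$ be the image of Lebesgue measure under the proper map $\R_{\ge0}^Y\to\R^N$, $t\mapsto\sum_{\xi\in Y}t_\xi\,\xi$. If $|Y|=N$, then $T_Y$ is a multiple of the indicator function of a simplicial cone. If $|Y|>N$ and $\xi\in Y$, then integration in $t_\xi$ gives $\partial_\xi T_Y=T_{Y\setminus\{\xi\}}$ in the sense of distributions.

Each such $Y$ spans $\R^N$. Hence all partial derivatives of $T_X$ of order $r+1$ are linear combinations of indicator functions of simplicial cones. They are bounded, so $T_X$ is a function $T$ of class $C^r$. They are constant on the chambers of a finite set of linear hyperplanes, so $T$ is polynomial on these chambers. By scaling, $T$ is positively homogeneous of degree $r+1$.

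Finally, for almost all $\zeta$, the value $T(\zeta)$ is the volume of
\[
\Bigl\{t\in\R_{\ge0}^{r+1}\ \colon\ \zeta-\sum_i t_i\xi_i\in\R^N_{\ge0}\Bigr\}.
\]
This volume vanishes outside the closed orthant, and it is locally bounded away from zero on the open orthant. The remaining claims follow from the continuity of $T$.
\end{proof}

\section{Inseparable components}

Fix an integer $k\ge1$, and put
\[
a=616k,\qquad L=6a+2,\qquad n=3L+5\le 12000k .
\]
We will write down a system of quadratic inequalities in $n$ variables. It depends on a permutation $\pi$ of $\Z/L$ and on $2L$ linear forms, which we choose first.

Call a function $f\colon\Z/L\to\Z$ \emph{centered} if each of the sets $\{f>0\}$ and $\{f<0\}$ has at most $L/2$ elements. Every $f$ becomes centered after subtracting a median of its values. It is well known that a cycle together with a random permutation is an expander (see \cite{HLW} for background, and \cite{BC} for a closely related model). We prove the version that we need by the usual counting argument.

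\begin{Lemma}\label{lem:exp}
There is a permutation $\pi$ of $\Z/L$ such that every centered $f$ satisfies
\[
\sum_j|f_j|\le 50\sum_j\bigl(|f_j-f_{j+1}|+|f_j-f_{\pi(j)}|\bigr).
\]
\end{Lemma}

\begin{proof}
Each side is the sum of the corresponding expressions for the indicator functions of the sets $\{f\ge i\}$ and $\{f\le -i\}$, $i\ge1$. So it suffices to treat the indicator function of a set $S$ with $1\le s=|S|\le L/2$. Put $\eta=1/50$ and $t=\lfloor\eta s\rfloor$. If the inequality fails for $S$, then
\begin{enumerate}
\item[(i)] there are at most $t$ indices $j$ for which exactly one of $j,j+1$ lies in $S$, and
\item[(ii)] $\pi$ maps at least $s-t$ elements of $S$ into $S$.
\end{enumerate}
There are always at least two indices as in (i), so $s\ge100$. These indices determine $S$ up to its complement. The number of sets of size $s$ satisfying (i) is therefore at most
\[
2\sum_{i\le t}\binom Li\le 2\Bigl(\frac{\mathrm{e}L}{\eta s}\Bigr)^{\eta s}.
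\]
For fixed $S$ and uniformly random $\pi$, condition (ii) has probability at most
\[
\binom st\Bigl(\frac sL\Bigr)^{s-t}\le\Bigl(\frac{\mathrm{e}}{\eta}\Bigr)^{\eta s}\Bigl(\frac sL\Bigr)^{(1-\eta)s}.
\]
Since $s/L\le 1/2$ and $(\mathrm{e}/\eta)^{2\eta}\,2^{-(1-2\eta)}<2/3$, the probability that the inequality fails for some $S$ is at most $2\sum_{s\ge100}(2/3)^s<1$.
\end{proof}

Next we choose the linear forms. Let $p$ be a monic polynomial of degree $e\ge1$ with distinct real roots $c_1,\dots,c_e$. For small $\epsilon>0$, the roots $c_1',\dots,c'_e$ of $p+\epsilon$ are real as well, and $\prod_i(1-c_i't)=\prod_i(1-c_it)+\epsilon t^e$. Dividing and rescaling $t$, we obtain a rational function
\[
R_e(t)=\prod_{i=1}^e\frac{1-b_i't}{1-b_it}=1+t^e+O(t^{e+1})
\]
with all $b_i,b_i'$ real. Consequently, there are real linear forms $\ell_j,m_j$ ($j\in\Z/L$) in $x_0,\dots,x_4$, each with coefficient $1$ at $x_0$, such that for $x_0=1$
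\[
\prod_j\frac{\ell_j}{m_j}=\frac{R_{2a}(x_1)\,R_{2a+2}(x_2)\,R_a(x_3)}{R_a(x_3+x_4)} .
\]
Write $\phi_e=\log R_e$ near $0$. The logarithm of the above product is
\begin{equation}\label{eq:G}
G=\phi_{2a}(x_1)+\phi_{2a+2}(x_2)-\int_{x_3}^{x_3+x_4}\phi_a'(t)\,dt .
\end{equation}
Fix $\delta>0$ so small that all $\ell_j$ and $m_j$ are positive on $\{1\}\times[0,\delta]^4$, and that
\begin{equation}\label{eq:phi}
\tfrac12 e\,t^{e-1}\le\phi_e'(t)\le 2e\,t^{e-1}\qquad\text{for } 0\le t\le 2\delta\text{ and } e\in\{a,2a,2a+2\}.
\end{equation}

We use the coordinates $x_0,\dots,x_4$ and $y_j,v_j,w_j$ ($j\in\Z/L$) on $\R^n$. Let $Q_1,\dots,Q_N$ be the following quadratic forms:
\begin{itemize}
\item[(Q1)] the products of $x_0$ with each of the $n$ coordinates;
\item[(Q2)] $x_0(\delta x_0-x_i)$ for $i=1,\dots,4$;
\item[(Q3)] $x_0x_3-x_1x_2$ and $x_0x_4-x_2x_3$;
\item[(Q4)] $v_jy_j-w_jy_{\pi(j)}$ and $w_j\ell_j-v_{j+1}m_j$ for $j\in\Z/L$.
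\end{itemize}
Thus $N\le 2n$. Put $D=x_0x_1^a-x_2^{a+1}$ and
\[
\Omega=\{Q_1>0,\dots,Q_N>0\},\qquad \Omega_\pm=\Omega\cap\{x_0>0,\ \pm D>0\}.
\]
These three sets are open, semialgebraic and stable under multiplication by positive scalars.

\begin{Lemma}\label{lem:clopen}
The sets $\Omega_+$ and $\Omega_-$ are closed in $\Omega$.
\end{Lemma}

\begin{proof}
Since $x_0\ne0$ on $\Omega$, it suffices to show that $D\ne0$ at every point of $\Omega$ with $x_0=1$. At such a point all coordinates are positive by (Q1), and so are all $\ell_j$ and $m_j$ by (Q2). Multiplying the $2L$ inequalities $v_jy_j>w_jy_{\pi(j)}$ and $w_j\ell_j>v_{j+1}m_j$ gives $\prod\ell_j>\prod m_j$, that is, $G>0$. From (Q3) we get $x_3^{a-1}x_4>x_3^ax_2>x_1^ax_2^{a+1}$. Hence \eqref{eq:G} and \eqref{eq:phi} yield
\[
0<G\le 2x_1^{2a}+2x_2^{2a+2}-\tfrac a2\,x_1^ax_2^{a+1}.
\]
If $D=0$, the right-hand side equals $(4-a/2)\,x_1^{2a}$, which is negative.
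\end{proof}

So $\Omega_+$ and $\Omega_-$ are disjoint unions of connected components of $\Omega$, and they are separated by a form of degree $616k+1$. The following theorem, from which all our examples are derived, says that this degree is optimal up to the constant factor.

\begin{Thm}\label{thm:sep}
For every finite set $\sF$ of nonzero polynomials of degree at most $k$ on $\R^n$, there are points $z_+\in\Omega_+$ and $z_-\in\Omega_-$ such that
\[
p(z_+)\,p(z_-)>0\qquad\text{for all }p\in\sF .
\]
\end{Thm}

The proof takes six steps. We first write down two families of points, and then compare the signs of polynomials on them. Signs take values in $\{-1,0,1\}$.

\medskip
1) For $c\in\{4,1/4\}$ and small $\tau>0$, put
\begin{equation}\label{eq:x}
x_0=1,\quad x_1=c\,\tau^{a+1},\quad x_2=\tau^a,\quad x_3=2x_1x_2,\quad x_4=4x_1x_2^2 .
\end{equation}
The forms in (Q2) and (Q3) are positive there. Since $x_4/x_3\to0$ as $\tau\to0$, the integral in \eqref{eq:G} is asymptotic to $a\,x_3^{a-1}x_4=a\,2^{a+1}x_1^ax_2^{a+1}$. Hence
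\[
G=\bigl(\kappa_c+o(1)\bigr)\tau^{2a(a+1)},\qquad \kappa_c=c^a\bigl(4^a+4^{-a}-a\,2^{a+1}\bigr)>0 .
\]
Let $\lambda=\exp(-G/2L)$ and $\sigma=1-\lambda$. For small $\tau$ we have $0<\lambda<1$, and $\sigma$ is asymptotic to a positive multiple of $\tau^{2a(a+1)}$.

Now take arbitrary positive values for $v_0$ and for all $y_j$, and define the other coordinates recursively by
\begin{equation}\label{eq:vw}
w_j=\lambda\,\frac{y_j}{y_{\pi(j)}}\,v_j,\qquad v_{j+1}=\lambda\,\frac{\ell_j}{m_j}\,w_j .
\end{equation}
The recursion closes up around $\Z/L$, because $\lambda^{2L}\exp(G)=1$. As $\lambda<1$, the forms in (Q4) are positive. For all sufficiently small $\tau$, independently of $v_0$ and $y$, we obtain a point $z_c(\tau;v_0,y)$. It lies in $\Omega_+$ if $c=4$, and in $\Omega_-$ if $c=1/4$.

\medskip
2) Each coordinate of $z_c(\tau;v_0,y)$ is a function of $c$ and $\tau$ times a Laurent monomial in $v_0$ and the $y_j$. The exponents of these monomials define a $\Z^{L+1}$-grading of the polynomial ring, in which $x_0,\dots,x_4$ have degree zero. We call a polynomial \emph{pure} if it is homogeneous for this grading. Write $z_c(\tau)$ for the point with $v_0=1$ and all $y_j=1$. In Steps 2) to 4) we prove:

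\smallskip
\noindent $(*)$ \emph{A pure polynomial $p$ of total degree at most $k$ has the same sign at $z_4(\tau)$ and at $z_{1/4}(\tau)$, for all sufficiently small $\tau>0$.}
\smallskip

We may assume $p\ne0$. Write $p=\sum_M p_M(x)\,M$, where $M$ runs through finitely many monomials in $y,v,w$ and all $p_M$ are nonzero. Both $M$ and $p_M$ have total degree at most $k$. Fix one of these monomials, $M_0$. For functions $f,g\colon\Z/L\to\Z$, consider the Laurent monomial
\[
U(f,g)=\prod_j\Bigl(\frac{w_j\,y_{\pi(j)}}{v_j\,y_j}\Bigr)^{f_j}\Bigl(\frac{v_{j+1}}{w_j}\Bigr)^{g_j}.
\]
By \eqref{eq:vw}, it has degree zero in our grading.

We claim that every $M$ has the form $M_0\,U(f,g)$. Indeed, $M/M_0$ has degree zero. In particular, its exponents at the $v_j$ and $w_j$ sum to zero, so its $(v,w)$-part is a product of integer powers of the quotients $w_j/v_j$ and $v_{j+1}/w_j$. After dividing by the corresponding $U(f,g)$, we are left with a Laurent monomial in $y$ of degree zero, which is $1$.

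Adding the same integer to all $f_j$ and all $g_j$ does not change $U(f,g)$. We can therefore choose, for each $M$, a pair $(f^M,g^M)$ with $f^M$ centered and $M=M_0\,U(f^M,g^M)$.

\medskip
3) In this step we bound all the $g^M$ simultaneously. Call a pair $(f,g)$ \emph{admissible} if $f$ is centered and $M_0\,U(f,g)$ has no negative exponents. Let $\alpha_j,\beta_j,\gamma_j$ be the exponents of $w_j,v_{j+1},y_{\pi(j)}$ in $M_0$. The second condition then reads
\begin{equation}\label{eq:diff}
f_j-g_j\ge-\alpha_j,\qquad g_j-f_{j+1}\ge-\beta_j,\qquad f_j-f_{\pi(j)}\ge-\gamma_j
\end{equation}
for all $j$. The $3L$ differences on the left sum to zero, and their negative parts sum to at most $\deg M_0\le k$. Their absolute values therefore sum to at most $2k$. By the triangle inequality and Lemma~\ref{lem:exp}, every admissible pair satisfies
\begin{equation}\label{eq:l1}
\sum_j|f_j|\le100k,\qquad \sum_j|g_j|\le 102k .
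\end{equation}

Let $(f,g)$ and $(f',g')$ be admissible. Inequalities of the form \eqref{eq:diff} are preserved under pointwise maxima and minima. By \eqref{eq:l1}, the functions $\max(f,f')$ and $\min(f,f')$ are nonzero at no more than $200k\le L/2$ points, so they are centered. Thus the maximum and the minimum of two admissible pairs are admissible, and by induction the same holds for finitely many pairs. Applying \eqref{eq:l1} once more, we find that $g^+=\max_Mg^M$ and $g^-=\min_Mg^M$ satisfy
\begin{equation}\label{eq:range}
\sum_j(g_j^+-g_j^-)\le 204k .
\end{equation}

\medskip
4) At the point $z_c(\tau)$, the relations \eqref{eq:vw} give
\[
M=M_0\,\lambda^{e_M}\prod_j(\ell_j/m_j)^{g^M_j},\qquad e_M=\sum_j(f^M_j+g^M_j).
\]
Let $e_*$ be the least of the $e_M$. We multiply the value of $p$ by the positive number $M_0^{-1}\lambda^{-e_*}\prod_j\ell_j^{-g^-_j}m_j^{g_j^+}$, and see that $p(z_c(\tau))$ has the sign of
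\[
\sum_M p_M(x)\,(1-\sigma)^{e_M-e_*}\prod_j\ell_j^{\,g^M_j-g^-_j}\,m_j^{\,g^+_j-g^M_j}.
\]
This is a polynomial in $x_0,\dots,x_4$ and $\sigma$. By \eqref{eq:range}, its degree in $x$ is at most $205k$. Substitute $x_0=1$, $x_3=2x_1x_2$ and $x_4=4x_1x_2^2$, as in \eqref{eq:x}. The result is a polynomial $\widetilde p(x_1,x_2,\sigma)$ whose coefficients depend neither on $c$ nor on $\tau$, and whose degree in $(x_1,x_2)$ is at most $615k<a$.

For either value of $c$, the monomial $x_1^ix_2^j\sigma^l$ is asymptotic to a positive multiple of $\tau^\nu$, where
\[
\nu=(a+1)i+aj+2a(a+1)l .
\]
Among the triples with $i+j<a$, the number $\nu$ determines $(i,j,l)$. Indeed, $(a+1)i+aj<a(a+1)$, which determines $l$, and $i$ is the remainder of $\nu$ modulo $a$. If $\widetilde p=0$, then $p$ vanishes at both points. Otherwise $\widetilde p$ has a unique term with least $\nu$. For small $\tau$ and both values of $c$, the sign of $p(z_c(\tau))$ is the sign of the coefficient of that term. This proves $(*)$.

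\medskip
5) Let $\sF'$ be any finite set of polynomials of degree at most $k$. Fix $\tau$ so small that Step 1) applies and that $(*)$ holds for all pure components of all members of $\sF'$. For $p\in\sF'$, the two values $p(z_c(\tau;v_0,y))$ are then Laurent polynomials in $v_0$ and $y$ whose corresponding coefficients have equal signs. Put $v_0=t^{\omega}$ and $y_j=t^{\omega_j}$, with $L+1$ real exponents that are linearly independent over $\Q$. For small $t>0$, both Laurent polynomials are dominated by the term with the same exponent, unless both are zero. We thus obtain points $z'_+\in\Omega_+$ and $z'_-\in\Omega_-$ at which each member of $\sF'$ has the same sign, possibly zero.

\medskip
6) It remains to remove the zeros. Choose $u\in\R^n$ at which the homogeneous part of highest degree of each $p\in\sF$ is nonzero. Apply Step 5) to the set $\sF'$ of all directional derivatives $\partial_u^ip$ with $p\in\sF$ and $0\le i\le k$. For $p\in\sF$, the expressions
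\[
p(z'_\pm+\epsilon u)=\sum_i\frac{\epsilon^i}{i!}\,\partial_u^ip(z'_\pm)
\]
are nonzero polynomials in $\epsilon$ whose corresponding coefficients have equal signs. Since $\Omega_\pm$ are open, the points $z_\pm=z'_\pm+\epsilon u$ have the required properties for small $\epsilon>0$. Theorem~\ref{thm:sep} is proved.\qed

\begin{Remark}
The variables $y_j$ play no role in Lemma~\ref{lem:clopen}, since they cancel in the product. They are needed for \eqref{eq:range}. If $\pi$ were the identity, all $v_j$ and $w_j$ would have the same degree, and a single pure linear form could involve every partial product of the quotients $\ell_j/m_j$.
\end{Remark}

We now turn Theorem~\ref{thm:sep} into an obstruction. The argument is the easy direction of the criterion in \cite{Mad}, applied to two rays through the origin.

\begin{Lemma}\label{lem:obs}
Let $h\colon\R^n\to\R$ vanish on $\Omega_-$, and let $h$ be positive and positively homogeneous of degree $d$ on $\Omega_+$. Let $q$ be a nonzero polynomial with $d+\deg q\le k$. Then there is no neighbourhood of the origin on which $qh=\max_i\min_jp_{ij}$ with finitely many functions $p_{ij}$ of class $C^k$.
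\end{Lemma}

\begin{proof}
Suppose that there is such a representation. Let $q_0$ be the nonzero homogeneous part of $q$ of lowest degree. Let $\sF$ consist of $q_0$ and of all nonzero homogeneous parts of the Taylor polynomials of order $k$ of the $p_{ij}$ at the origin. Choose $z_\pm$ as in Theorem~\ref{thm:sep}. By distributivity, $-qh$ is a maximum of minima of the functions $-p_{ij}$. We may therefore assume that $q_0(z_+)>0$. Then there is $\kappa>0$ such that
\[
(qh)(tz_+)\ge\kappa t^k\qquad\text{and}\qquad(qh)(tz_-)=0
\]
for all small $t>0$. For each such $t$, there is an index $i$ with $p_{ij}(tz_+)\ge\kappa t^k$ for all $j$. For this $i$, there is an index $j$ with $p_{ij}(tz_-)\le0$. Hence one of the functions $p=p_{ij}$ satisfies
\[
p(tz_+)\ge\kappa t^k\qquad\text{and}\qquad p(tz_-)\le0
\]
along a sequence $t\to0$. By the first inequality, the Taylor polynomial of $p$ of order $k$ is not zero. Its lowest homogeneous part lies in $\sF$, so it is nonzero at $z_+$, and the same inequality shows that it is positive there. It is then positive at $z_-$ as well. Thus $p(tz_-)>0$ for all small $t>0$, which contradicts the second inequality.
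\end{proof}

We can now prove the result announced in the introduction.

\begin{Thm}\label{thm:main}
Let $r,d\ge0$ be integers. The following are equivalent:
\begin{enumerate}
\item[(i)] For every $n$, every function in $S^r_d(\R^n)$ is sup-inf definable.
\item[(ii)] $d\le 2r+1$.
\end{enumerate}
More precisely, for every $n\ge 24000(r+1)$ there is a function $h\in S^r_{2r+2}(\R^n)$, whose pieces are forms of degree $2r+2$, that does not agree with a maximum of minima of finitely many functions of class $C^{2r+2}$ on any neighbourhood of the origin.
\end{Thm}

\begin{proof}
Condition (ii) implies (i) by Corollary~\ref{cor:low}, and the converse follows from the last assertion. To prove that assertion, apply the construction of this section with $k=2r+2$. It uses at most $24000(r+1)$ variables. Adding variables on which $h$ does not depend preserves the conclusion, because a representation could be restricted to the original space.

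Let $T$ be as in Lemma~\ref{lem:cone}. Put $H=T(Q_1,\dots,Q_N)$ and
\[
h=H\cdot\mathbf 1_{\Omega_+}.
\]
The derivatives of $T$ of order at most $r$ vanish outside the closed orthant, and by continuity also on its boundary. By the chain rule, $H$ is of class $C^r$, and its derivatives of order at most $r$ vanish outside $\Omega$. By Lemma~\ref{lem:clopen}, the boundary of $\Omega_+$ lies outside $\Omega$. In particular, $h=H$ on the closure of $\Omega_+$ and $h=0$ on the complement of $\Omega_+$. So $h$ is piecewise polynomial, and its pieces are forms of degree $2r+2$.

If a $C^1$ function $F$ vanishes together with its gradient on the boundary of $\Omega_+$, then $F\cdot\mathbf 1_{\Omega_+}$ is of class $C^1$, with gradient $\nabla F\cdot\mathbf 1_{\Omega_+}$. Applying this to the derivatives of $H$ of order less than $r$ shows that $h$ is of class $C^r$.

Finally, $h$ vanishes on $\Omega_-$, and on $\Omega_+$ it is positive and homogeneous of degree $k$. Lemma~\ref{lem:obs} with $q=1$ finishes the proof.
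\end{proof}

Adding a polynomial does not affect the conclusion, so convexity does not raise the threshold either.

\begin{Cor}\label{cor:convex}
For $r\ge1$, the function $h$ in Theorem~\ref{thm:main} can be chosen to be convex.
\end{Cor}

\begin{proof}
The Hessian of the form $|z|^{2r+2}$ is positive definite on the unit sphere. For large $C$, each of the finitely many forms that occur as pieces of $h+C|z|^{2r+2}$ is therefore convex on $\R^n$. On any line, this function is of class $C^1$, and its derivative is nondecreasing on each of finitely many closed intervals that cover the line. Hence it is convex.
\end{proof}

Let $n(r)$ be the least $n$ for which $S^r_{2r+2}(\R^n)$ contains a function that is not sup-inf definable. Theorem~\ref{thm:main} and \cite{Ma84} give $3\le n(r)\le 24000(r+1)$. We have not proved a lower bound that grows with $r$.

\begin{Question}
Is $n(r)$ bounded below by a positive multiple of $r$?
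\end{Question}

\subsection{Denominators}\label{sec:den}
Call a nonzero polynomial $q$ a \emph{denominator} for a function $h$ if $qh$ is sup-inf definable. For $n=3$, Mah\'e \cite{Ma07} showed that every piecewise polynomial function has a denominator with finitely many real zeros. One might hope to repair the Pierce--Birkhoff conjecture in general by allowing denominators, or powers of $h$, of a size bounded in terms of the degree of $h$. This fails already in degree two.

\begin{Thm}\label{thm:den}
For every $k\ge2$, there is a piecewise quadratic function $h$ in at most $12000k$ variables with the following properties:
\begin{enumerate}
\item[(i)] For every $e\ge1$, each denominator for $h^e$ has degree greater than $k-2e$.
\item[(ii)] The function $h$ has a denominator of degree $616k+2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $H=\max(0,\min_iQ_i)$ and $h=H\cdot\mathbf 1_{\Omega_+}$. By Lemma~\ref{lem:clopen}, the function $H$ vanishes on the boundary of $\Omega_+$, so $h$ is piecewise quadratic. Part (i) is Lemma~\ref{lem:obs}, applied to $h^e$. For (ii), observe that
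\[
x_0D\cdot h=\max(x_0,0)\cdot\max(D,0)\cdot H .
\]
The right-hand side is sup-inf definable, since the sup-inf definable functions form a ring \cite{HI}.
\end{proof}

\begin{Remark}
Taking $q=1$, we see that none of the powers $h,h^2,\dots,h^{\lfloor k/2\rfloor}$ of this piecewise quadratic function is sup-inf definable. The least degree of a denominator for $h$ lies between $k-1$ and $616k+2$, so it has the same order as the number of variables.
\end{Remark}

\end{document}
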